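\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{kor}[sat]{Corollary}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{sat*}{Theorem}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\partial}
\newcommand{\DD}{\nabla}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[]{A characterization of critical sets in $\BR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which closed subsets of $\BR^3$ are the set of critical points of a smooth function, and which compact ones are the set of critical points of a proper smooth function. The answer is given in terms of the ends of the complement. For example, a continuum is critical if and only if its complement is connected and semistable at infinity.
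\end{abstract}
\maketitle

\section{}
A closed set $X\subset\BR^n$ is {\em critical} if $X=\{df=0\}$ for some $f\in C^\infty(\BR^n)$. It is {\em properly critical} if $f$ can be chosen to be a proper map $\BR^n\to[0,\infty)$. Critical subsets of the plane were described by Norton and Pugh \cite{Norton-Pugh}. In dimension $3$, what is known consists of families of examples and of partial obstructions.

Grayson and Pugh \cite{Grayson-Pugh} asked which compact subsets of $\BR^3$ are properly critical. They showed that Antoine's necklace is, and so are most but not all tame links. They also indicated how to deal with arbitrary Cantor sets, and they proved that being critical is invariant under homeomorphisms of $\BR^3$. Souto \cite{Souto} then ruled out the solenoids and the Whitehead continuum by means of the following result. Here {\em tame} means homeomorphic to the interior of a compact manifold.

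\begin{sat*}[Souto]
Let $X\subset\BR^3$ be compact and connected, with connected complement and with $\dim H_1(\BR^3\setminus X;\BR)<\infty$. If $X$ is critical, then $\BR^3\setminus X$ is tame.
\end{sat*}

The homological hypothesis cannot just be erased. Indeed, if $\varphi\ge 0$ is a smooth function on $\BR^2$ whose zero set is the Hawaiian earring, then the critical set of $z\varphi(x,y)+z^3$ is that earring, and its complement is not tame.

In this paper we give a necessary and sufficient condition which applies to every closed subset of $\BR^3$. To state it we need some vocabulary. Let $U\subset\BR^3$ be open and connected, and take all neighborhoods of ends of $U$ to be connected. An isolated end is {\em tame} if it has a neighborhood of the form $S\times[0,\infty)$ with $S$ a closed surface. It is {\em semistable} if each of its neighborhoods $N$ contains a neighborhood $V$ such that, for all neighborhoods $V'\subset V$, the groups $\pi_1(V')$ and $\pi_1(V)$ have the same image in $\pi_1(N)$. This is the usual Mittag-Leffler condition, and tame ends satisfy it. An end is {\em bounded} if it has a neighborhood which is bounded in $\BR^3$. We say that $U$ {\em reaches infinity} if it contains a smooth ray which is properly embedded in $\BR^3$.

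Finally, let $S_-$ and $S_+$ be closed connected surfaces. Glue $S_-\times(-1,0]$ to $S_+\times[0,1)$ by a diffeomorphism between non-empty open subsets of $S_-\times\{0\}$ and $S_+\times\{0\}$, and delete the boundary points which have not been glued. We call a manifold diffeomorphic to the result a {\em sandwich}, and we call the two ends corresponding to $\pm1$ its {\em outer ends}. A sandwich with two ends is just a product $S\times\BR$.

\begin{defi*}
The set $U$ is {\em admissible} if
\begin{itemize}
\item[(a)] all its isolated ends are semistable,
\item[(b)] at least two of its ends are tame or non-isolated, and
\item[(c)] it has at least four ends or it is a sandwich.
\end{itemize}
\end{defi*}

\begin{sat}\label{main}
A closed set $X\subset\BR^3$ is critical if and only if every component $U$ of $\BR^3\setminus X$ satisfies one of the following conditions:
\begin{enumerate}
\item $U$ reaches infinity and its bounded isolated ends are semistable.
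\item $U$ is admissible.
\end{enumerate}
\end{sat}

The same arguments answer the question of Grayson and Pugh:

\begin{sat}\label{proper}
A compact set $X\subset\BR^3$ is properly critical if and only if all components of $\BR^3\setminus X$ are admissible, and the unbounded one either has at least four ends or is a sandwich with $\infty$ as an outer end.
\end{sat}

For continua, that is non-empty compact connected sets, we get a statement which contains Souto's theorem together with its converse:

\begin{kor}\label{kor-continuum}
For a continuum $X\subset\BR^3$ the following are equivalent:
\begin{enumerate}
\item $X$ is critical.
\item $\BR^3\setminus X$ is connected and its end at $X$ is semistable.
\item $X=\bigcap C_i$ for compact $3$-dimensional submanifolds $C_i$ with connected boundary, where $C_{i+1}\subset\inte C_i$ and where $C_i\setminus\inte C_{i+1}$ is obtained from a collar of $\D C_i$ by attaching $1$-handles.
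\end{enumerate}
These conditions imply that the \v Cech cohomology group $\check H^1(X;\BZ)$ is free abelian. If $\BR^3\setminus X$ is connected and $\dim H_1(\BR^3\setminus X;\BR)<\infty$, then they hold if and only if $\BR^3\setminus X$ is tame.
\end{kor}

For instance, no embedded copy of the one-point union of a solenoid and the Hawaiian earring is critical. On the other hand, the obstruction disappears as soon as the bad components are not isolated, or not compact:

\begin{kor}\label{kor-flexible}
Let $X\subset\BR^3$ be closed and non-empty, with connected complement.
\begin{enumerate}
\item If $X$ is compact and none of its components is open in $X$, then $X$ is properly critical.
\item If $X$ is connected and non-compact and $\BR^3\setminus X$ reaches infinity, then $X$ is critical.
\end{enumerate}
\end{kor}

Thus every embedded copy of the product of a Cantor set and a solenoid is properly critical. A properly embedded line in which we have tied infinitely many trefoils is critical, although its complement is not tame and has first homology $\BZ$. The compactness of $X$, which is implicit in the proof of Souto's theorem, is therefore needed there.

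\begin{bem}
The number four in (c) cannot be lowered. Let $E\subset\BR^3$ be diffeomorphic to the compact exterior of a non-trivial knot, and let $X$ consist of $\D E$ and $k$ interior points of $E$. Then $X$ is critical if and only if $k\ge3$. Indeed, $E\setminus X$ has $k+1$ ends, all tame, and we only have to see that it is not a sandwich. If it were, one of $S_\pm$ would be a sphere and the other a sphere or a torus. By van Kampen's theorem the knot group would then be the free product of an abelian group and a free group, and hence would be $\BZ$.
\end{bem}

Let us say where the ingredients come from. For necessity we follow \cite{Souto} in cutting a neighborhood of $X$ along the critical level and observing that both sides are products. The difference is that we control that level by $H_2$ of the neighborhood, which is always finite dimensional, rather than by $H_1$. The resulting picture is an isolating block in the sense of Conley and Easton \cite{Conley-Easton}; see \cite{Sanchez-Gabites} for related work on such blocks in dimension $3$. The structure of semistable ends of $3$-manifolds is due to Brin and Thickstun \cite{BT1,BT2}, and we reprove the case that we need. For sufficiency we collect all the $1$-handles of a Heegaard splitting at some ends and all the $2$-handles at another, and then we iterate. Merging critical points in this way goes back to Takens \cite{Takens}, and the precedents for our construction are the results on links and on Antoine's necklace in \cite{Grayson-Pugh}.

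\section{}
We start with the topology of ends. Manifolds are smooth and oriented, and corners are rounded whenever we speak of diffeomorphism types. We refer to \cite{Hempel} for the loop theorem and other standard facts. From now on $U$ is a connected open subset of $\BR^3\subset\BS^3$, and $\hat U$ is its end compactification.

Every closed connected surface separates $\BS^3$. Hence, if $M\subset\BS^3$ is a compact connected $3$-dimensional submanifold, each component of $\BS^3\setminus M$ has connected boundary. If $M\subset U$, each such component meets $U$ in a connected set. Letting $M$ run through an exhaustion of $U$ we obtain a continuous surjection
\begin{equation}\label{eq-collapse}
p:\BS^3\to\hat U
\end{equation}
which is the identity on $U$ and whose fibers over the ends are the components of $\BS^3\setminus U$. All ends other than $p(\infty)$ are bounded.

We take neighborhoods of ends to be connected $3$-dimensional submanifolds which are closed in $U$ and have compact boundary. By the above, there are arbitrarily small ones with connected boundary. Neighborhoods of an isolated end are assumed to have no other end.

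Say that a $3$-manifold $V$ with compact connected boundary is {\em standard} if it is exhausted by compact submanifolds $W_0\subset W_1\subset\dots$ as follows: $W_0$ is a collar of $\D V$, and $W_{k+1}$ is obtained from $W_k$ by adding a collar along the frontier $\D W_k\setminus\D V$ and then at most one $1$-handle. If the total number $d\in\{0,1,\dots,\infty\}$ of handles is finite, then the end of $V$ is tame.

\begin{lem}\label{lem-unique}
If $V$ and $V'$ are standard with the same number of handles, then every orientation preserving diffeomorphism $\D V\to\D V'$ extends to a diffeomorphism $V\to V'$.
\end{lem}
\begin{proof}
Merging collars, we can assume that in both manifolds the handles are added in the first $d$ steps. All frontiers are connected, and up to isotopy there is only one way to attach an oriented $1$-handle to a connected surface. So any orientation preserving diffeomorphism $W_k\to W_k'$ extends to a diffeomorphism $W_{k+1}\to W'_{k+1}$.
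\end{proof}

The next proposition is a case of the structure theory in \cite{BT1,BT2}. In our setting it has a short proof.

\begin{prop}\label{prop-standard}
An isolated end $e$ of $U$ is semistable if and only if it has arbitrarily small standard neighborhoods.
\end{prop}
\begin{proof}
Call a neighborhood $V$ of $e$ {\em good} if $\pi_1(V')\to\pi_1(V)$ is onto for every neighborhood $V'\subset V$. It suffices to check this for arbitrarily small $V'$. If a neighborhood $V'$ is what remains of $V$ after removing a collar of $\D V$ and a $1$-handle, then $\pi_1(V')\to\pi_1(V)$ is onto, because loops can be pushed off the core of the handle. Standard neighborhoods are thus good, and this proves one implication.

Suppose now that $e$ is semistable. If it has arbitrarily small neighborhoods bounded by a sphere, then by Alexander's theorem it has a neighborhood $\BS^2\times[0,\infty)$ and we are done. Otherwise we work inside a neighborhood containing none of that kind. Every neighborhood $V$ with connected boundary is then irreducible: a sphere in $\inte V$ cuts off from $V$ a piece not containing $\D V$, and this piece is compact and hence a ball.

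By the {\em complexity} of a closed surface we mean the sum of the squares of the genera of its components. It drops under compression along an essential curve.
\medskip

\noindent{\bf Claim 1.} {\em The interior of every neighborhood $N$ contains a good one.}
\begin{proof}[Proof of Claim 1]
Consider the neighborhoods $V\subset\inte N$ such that $\pi_1(V')$ and $\pi_1(V)$ have the same image in $\pi_1(N)$ for all $V'\subset V$. They exist by semistability. Their class is preserved if we attach a $2$-handle to $V$ inside $\inte N$, and also if we cut $V$ along a disk and keep the non-compact component. So, if $V$ is a member for which $\D V$ has least complexity, then $\D V$ has no compressing disk in $N$ on either side. By the loop theorem and van Kampen's theorem $\pi_1(V)\to\pi_1(N)$ is injective. Hence $V$ is good.
\end{proof}

\noindent{\bf Claim 2.} {\em If $V$ is good, then $\D V$ has no compressing disk in $V$.}
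\begin{proof}[Proof of Claim 2]
A properly embedded disk $D\subset V$ misses some neighborhood of $e$, and that neighborhood carries $\pi_1(V)$. So $D$ separates $V$, and the compact side is simply connected. The boundary of that side consists of spheres, and thus $\D D$ bounds a disk in $\D V$.
\end{proof}

\noindent{\bf Claim 3.} {\em Let $V$ and $V'\subset\inte V$ be good. Attaching $2$-handles to $V'$ we can get $V^*\subset\inte V$ such that each component $Y$ of $V\setminus\inte V^*$ meets $V^*$ in a connected surface $F$ which is $\pi_1$-injective in $V$, and for which $\pi_1(F)\to\pi_1(Y)$ is an isomorphism.}
\begin{proof}[Proof of Claim 3]
Attach $2$-handles along essential curves as long as this is possible in $\inte V$. The resulting $V^*$ is good, so by Claim 2 its boundary has no compressing disk on either side. Hence $\D V^*$ splits $\pi_1(V)$ as a graph of groups with injective edge maps. Since $V$ is good, the vertex group $\pi_1(V^*)$ is all of $\pi_1(V)$. This forces the graph to be a tree, and each of the other vertex groups to be equal to the adjacent edge group.
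\end{proof}

Read backwards, Claim 3 says that $W=V\setminus\inte V'$ is obtained from the manifolds $Y$ by attaching $1$-handles along the surfaces $F$. In particular, each component of $W$ meets $V'$ in a connected surface which carries the fundamental group of that component.

Given a good $V$, take $V'$ so small that it misses a compact connected subset of $V$ containing $\D V$. Then $\D V$ lies in a single component of $W$. Adding all the other components to $V'$ we get a neighborhood with connected boundary, and it is good by van Kampen's theorem. We can therefore find good neighborhoods $V_1\supset V_2\supset\dots$ with connected boundary, each in the interior of the previous one, and with empty intersection.

Apply Claim 3 to $V=V_k$ and $V'=V_{k+1}$. If $F$ is a sphere, then $Y$ is simply connected and all components of $\D Y$ are spheres. As $\D V_k$ is not a sphere, $\D Y=F$ and $Y$ is a ball. If $F$ is not a sphere, then $Y$ is irreducible, because a sphere in $Y$ bounds a ball in $V_k$ and this ball cannot contain $F$. Now, a compact irreducible $3$-manifold with a non-spherical boundary component whose inclusion is an isomorphism on $\pi_1$ is a product \cite[Theorem 10.2]{Hempel}. So $Y=F\times[0,1]$, and its second boundary component has to be $\D V_k$. Altogether, the connected manifold $V_k\setminus\inte V_{k+1}$ consists of a collar of $\D V_k$, some balls and some $1$-handles. Cancelling the balls against handles we see that every $V_k$ is standard.
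\end{proof}

\section{}
We describe next what a submersion looks like near an isolated end, and then we explain how to make a function smooth across $X$.
\medskip

\noindent{\bf The model.} Let $S_-$ and $S_+$ be compact surfaces, possibly empty or disconnected. Let $\Sigma$ be a surface with orientation preserving open embeddings into both of them, which identify $\D\Sigma$ with $\D S_-$ and with $\D S_+$. Using these embeddings we form the $3$-manifold with corners
$$Z=Z(S_-,\Sigma,S_+)=\big(S_-\times[-1,0)\big)\cup\big(\Sigma\times[-1,1]\big)\cup\big(S_+\times(0,1]\big).$$
The second coordinate is a submersion $t:Z\to[-1,1]$. Sandwiches are the manifolds $\{\vert t\vert<1\}$ with $S_\pm$ closed and connected and $\Sigma\neq\emptyset$.

If $P\subset\Sigma$ is a compact subsurface which is a neighborhood of $\D\Sigma$, and if $0<\delta<1$, set
$$Z(P,\delta)=\{\vert t\vert\ge\delta\}\cup\big(P\times[-1,1]\big).$$
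These compact sets exhaust $Z$. The frontier of $Z(P,\delta)$ consists of the closures of $(S_\pm\setminus P)\times\{\pm\delta\}$, joined by vertical annuli over the frontier of $P$. Observe the following:
\begin{itemize}
\item[$(*)$] If $\delta'<\delta$ and $P'$ is obtained from $P$ by adding a collar along its frontier, then $Z(P',\delta')$ is obtained from $Z(P,\delta)$ by adding a collar along its frontier. Adding to $P'$ a disjoint disk $D$ adds the $1$-handle $D\times[-\delta',\delta']$.
\end{itemize}

\begin{lem}\label{lem-local}
Let $f:U\to\BR$ be a submersion with a finite limit $f(e)$ at an isolated end $e$. Then $e$ is semistable. If $f-f(e)$ does not change sign near $e$, then $e$ is tame.
\end{lem}
\begin{proof}
Assume that $f(e)=0$, and take a neighborhood $V$ of $e$ with $\D V$ transverse to $f^{-1}(0)$. After scaling $f$, its restriction to $\D V$ has no critical values in $[-1,1]$. The set $N=V\cap f^{-1}[-1,1]$ contains a neighborhood of $e$, and $f\vert_N$ is proper over $[-1,0)$ and over $(0,1]$. Choose on $N$ a vector field $\xi$ which is tangent to $\D V$ and has $df(\xi)=1$. By properness, a flow line through a point where $f>0$ crosses all levels in $(0,1]$, and similarly if $f<0$. A flow line through a point where $f=0$ therefore crosses all levels in $[-1,1]$. So the flow identifies $N$ with $Z(S_-,\Sigma,S_+)$, where $S_\pm=N\cap f^{-1}(\pm1)$ and $\Sigma=N\cap f^{-1}(0)$.

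If $f$ does not change sign near $e$ then, being an open map, it does not vanish on a small enough $V$. In this case $\Sigma=\emptyset$ and $e$ is tame.

In general, the second homology of a compact $3$-dimensional submanifold of $\BS^3$ is generated by its boundary components. Removing from $N$ the interiors of small neighborhoods of $e$ with connected boundary, we exhaust $N$ by compact submanifolds with a fixed number of boundary components. Hence $\dim H_2(N;\BR)<\infty$. Now $Z$ is the union of two open sets which deformation retract to $S_-$ and $S_+$ and which meet in $\Sigma\times[-1,1]$. The Mayer-Vietoris sequence
$$H_2(N;\BR)\to H_1(\Sigma;\BR)\to H_1(S_-;\BR)\oplus H_1(S_+;\BR)$$
shows that $\dim H_1(\Sigma;\BR)<\infty$. Also, $\D\Sigma$ is compact, and the compact components of $\Sigma$ are components of $S_+$ and so are finite in number. It follows that $\Sigma$ is the disjoint union of a surface of finite type and of at most countably many planes.

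We can thus exhaust $\Sigma$ by compact subsurfaces $P_k$, each obtained from the previous one by adding a collar and at most one disk. Let $\delta_k$ decrease to $0$, and let $V_k$ be the non-compact component of the closure of $Z\setminus Z(P_k,\delta_k)$. The $V_k$ form a basis of neighborhoods of $e$. By $(*)$, and because loops can be pushed off the core of a $1$-handle, all the maps $\pi_1(V_{k+1})\to\pi_1(V_k)$ are onto. So $e$ is semistable.
\end{proof}

\noindent{\bf Smoothing.} The functions we will construct are at first only continuous along $X$. We repair this by summing a series, as in Conley's construction of Lyapunov functions \cite{Conley}; compare also with \cite[Theorem 2.5]{Grayson-Pugh}.

\begin{lem}\label{lem-smooth}
Let $g:\BR^3\to\BR$ be continuous. Suppose that $g\vert_U$ is a smooth submersion and that $g(\BR^3\setminus U)$ is nowhere dense. Then there is a smooth function $f:\BR^3\to[0,1]$ with $df=0$ on $\BR^3\setminus U$ and $\langle\DD f,\DD g\rangle>0$ on $U$.
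\end{lem}
\begin{proof}
Fix $x\in U$ and set $c=g(x)$. The flow of $\xi=\DD g/\vert\DD g\vert^2$ gives a compact box $D\times[c-\eta,c+\eta]\subset U$, where $D$ is a disk centered at $x$ in the level set of $g$, and in which $g(y,s)=s$ and $\xi=\D_s$. Choose a non-degenerate closed interval $J\subset(c-\eta,c)$ disjoint from $g(\BR^3\setminus U)$. Choose a smooth non-decreasing $h:\BR\to[0,1]$ with $h'$ supported in $J$ and with $h'(a)>0$ for some $a$. Finally, let $\beta:D\to[0,c-a]$ be smooth, zero near $\D D$, and equal to $c-a$ at $x$. Define
$$f_x(y,s)=h(s-\beta(y))\ \text{ in the box},\qquad f_x=h\circ g\ \text{ elsewhere}.$$
The two formulas agree near the side and the bottom of the box. They agree near the top because $a+\eta>c$. Moreover, $f_x$ is locally constant near $\BR^3\setminus U$. So $f_x$ is smooth on $\BR^3$, and $df_x(\xi)\ge0$ on $U$ with strict inequality at $x$.

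Pick points $x_1,x_2,\dots$ such that the open sets $\{df_{x_j}(\xi)>0\}$ cover $U$. If $\epsilon_j>0$ tends to $0$ fast enough, then $f=\sum\epsilon_jf_{x_j}$ converges in $C^\infty$ on compact sets and has the desired properties.
\end{proof}

\section{}
This section is devoted to the construction of submersions. Our goal is the following:

\begin{prop}\label{prop-global}
Suppose that $U$ has at least four ends and that its isolated ends are semistable. Let $e_-\neq e_+$ be ends, each of them tame or non-isolated. Then there is a continuous function $g:\hat U\to[-1,1]$ such that $g\vert_U$ is a smooth submersion, $g^{-1}(\pm1)=\{e_\pm\}$, and $g(\hat U\setminus U)$ has measure zero.
\end{prop}

\noindent{\bf Blocks.} The function will be assembled from pieces which are sutured manifolds in the sense of Gabai \cite{Gabai}. A {\em block} with {\em range} $[a,b]$ is a connected $3$-dimensional submanifold with corners $B\subset U$, closed in $U$, together with a decomposition
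$$\D B=R_-\cup A\cup R_+$$
of its boundary. Here $R_-$ and $R_+$ are disjoint non-empty compact surfaces, $A=\D R_-\times[a,b]$ joins $\D R_-$ to $\D R_+$, and the corners lie along $\D A$. We allow $A=\emptyset$. The {\em boundary values} of $B$ are $a$ on $R_-$, $b$ on $R_+$, and the second coordinate on $A$. A {\em filling} of $B$ is a submersion $B\to[a,b]$ which has these boundary values and has a limit at each end of $B$, the set of these limits being of measure zero.

There will be no trouble in fitting functions together smoothly. To see this, let $g_0$ and $g_1$ be submersions to $[a,b]$, defined near $\D B$ in $B$ and having the boundary values of $B$. The functions $g_s=(1-s)g_0+sg_1$ are submersions near $\D B$, and the time dependent vector field $(g_0-g_1)\DD g_s/\vert\DD g_s\vert^2$ vanishes on $\D B$. Cutting it off and integrating we get a diffeomorphism $\phi$ of $B$, equal to the identity on $\D B$ and away from $\D B$, with $g_1\circ\phi=g_0$ near $\D B$. Hence {\em we may always prescribe the germ of our functions along the boundary of a block}.

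\begin{lem}\label{lem-one}
A block which is a standard manifold has a filling.
\end{lem}
\begin{proof}
Assume that the range is $[-1,1]$, and let $d$ be the number of handles of $B$. Orient $R_+$ as part of $\D B$ and $R_-$ the other way, and identify $\D R_-$ with $\D R_+$ along $A$. Let $\Sigma$ be the disjoint union of $\D R_-\times[0,1)$ and of $d$ open disks. Embed it into $R_-$ and into $R_+$, preserving orientations, so that the first piece becomes a collar of the boundary. The boundary of $Z=Z(R_-,\Sigma,R_+)$ is then $\D B$, and $t$ has the right boundary values.

If $P=\D R_-\times[0,\frac12]$, then $Z(P,\delta)$ is a collar of $\D Z$. So by $(*)$ the manifold $Z$ is standard with $d$ handles. By Lemma \ref{lem-unique} the identification $\D Z=\D B$ extends to a diffeomorphism $Z\to B$. As $t$ tends to $0$ at the end of $Z$, it is a filling.
\end{proof}

The next lemma is the inductive step. It reduces the problem of filling a block to that of filling smaller blocks with short ranges.

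\begin{lem}\label{lem-split}
Let $B$ be a block with range $[a,b]$, and let $\epsilon>0$ and $m\ge2$. Let $Y_1,\dots,Y_m\subset\inte B$ be disjoint connected $3$-dimensional submanifolds, closed in $U$ and with compact connected boundaries $T_i$, such that $M=B\setminus\bigcup\inte Y_i$ is compact. Then there are
\begin{itemize}
\item blocks $B_i\subset\inte Y_i$, whose ranges lie in $(a,b)$ and have length less than $\epsilon$, such that $Y_i\setminus\inte B_i$ is a collar of $T_i$, and
\item a submersion to $[a,b]$, defined on a neighborhood of $B\setminus\bigcup\inte B_i$ in $B$, which has the boundary values of $B$ and of each $B_i$, and which inside $B_i$ takes values in the range of $B_i$.
\end{itemize}
\end{lem}
\begin{proof}
The manifold $M$ is connected. Regard it as a cobordism
$$\text{from }\ R_-\sqcup T_1\sqcup\dots\sqcup T_{m-1}\ \text{ to }\ R_+\sqcup T_m$$
which is a product along $A$. Both sides are non-empty, so $M$ has a handle decomposition consisting of $1$-handles followed by $2$-handles. This is the existence of sutured Heegaard splittings; see \cite[\S 2]{Juhasz}, or \cite[Theorems 4.8 and 8.1]{Milnor} with everything kept fixed near $A$. The middle surface $S$ cuts $M$ into two connected pieces $M_-$ and $M_+$, and we can assume that it meets $A$ at height $c=(a+b)/2$. It thus cuts $B$ into two blocks with ranges $[a,c]$ and $[c,b]$, which we can treat separately. The argument is the same for both. We deal with the lower one, and rescale its range to $[-1,1]$.

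The piece $M_-$ is obtained from $(R_-\sqcup T_1\sqcup\dots\sqcup T_{m-1})\times[0,1]$ by attaching $1$-handles on top. Consider the connected graph whose vertices are the components of this product and whose edges are the handles. Handle slides can turn any such graph into a star with loops at a prescribed center, and hence into any other connected graph with the same vertices and the same number of edges. We can therefore assume that {\em each handle has one foot on $R_-$ and the other on one of the $T_i$}.

The belt circles of the handles now cut $S$ into surfaces $P,T_1',\dots,T_{m-1}'$. Here $P$ is a copy of $R_-$ with the interiors of some disks $D_j$ removed, one for each handle, and $T_i'$ is a copy of $T_i$ with at least one open disk removed. Enlarge $P$ by an open collar of its frontier to get a surface $\Sigma$ which is open in both $R_-$ and $S$, and consider $Z=Z(R_-,\Sigma,S)$. For any $\delta$ we have
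$$Z(P,\delta)=\Big(\big(P\times[-1,1]\big)\cup\big(S\times[\delta,1]\big)\Big)\cup\bigcup_j\big(D_j\times[-1,-\delta]\big).$$
The first term is a copy of $S\times[0,1]$, and the others are $2$-handles attached to it along the belt circles. This is the dual handle decomposition of $M_-$. So $Z(P,\delta)$ is diffeomorphic to $M_-$, in such a way that $t$ takes the required values on $R_-$, on $S$ and on $A\cap M_-$. The component of the frontier of $Z(P,\delta)$ corresponding to $T_i$ consists of $T_i'\times\{\delta\}$, of vertical annuli, and of some of the disks $D_j\times\{-\delta\}$.

Extending this diffeomorphism over collars of the $T_i$, we embed a neighborhood of $Z(P,\delta)$ into $B$ so that this component of the frontier becomes a parallel copy of $T_i$, with corners, in $\inte Y_i$. The part of $Y_i$ beyond it is a block $B_i$ with range $[-\delta,\delta]$, and $t$ is the desired submersion. It remains to take $\delta$ small.
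\end{proof}

\begin{lem}\label{lem-fill}
Let $B$ be a block with at least two ends. If its isolated ends are semistable, then it has a filling.
\end{lem}
\begin{proof}
Let $K_1\subset K_2\subset\dots$ be a compact exhaustion of $B$. We construct finite families $\mathcal B_n$ of disjoint blocks, each with at least two ends, starting with $\mathcal B_0=\{B\}$. After step $n$ our function $g$ will be defined outside the interiors of the blocks in $\mathcal B_n$.

To perform step $n$, take $B'\in\mathcal B_{n-1}$. Choose a compact connected submanifold $M\subset B'$ which contains $K_n\cap B'$ and a collar of $\D B'$ in its relative interior, and which separates two ends of $B'$. Add to $M$ the relatively compact components of $B'\setminus M$. The closures $Y_1,\dots,Y_m$ of the remaining components have connected boundary, and $m\ge2$. If some $Y_i$ has just one end, then this end is isolated, and we use Proposition \ref{prop-standard} to replace $Y_i$ by a smaller standard neighborhood.

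Now apply Lemma \ref{lem-split} to each $B'\in\mathcal B_{n-1}$, with $\epsilon$ so small that the ranges of all the new blocks have total length less than $2^{-n}$. The new blocks with one end are standard, and we fill them by Lemma \ref{lem-one}. The others form $\mathcal B_n$. Each time we prescribe the germ along the boundary of a block so as to continue smoothly the function already constructed.

The blocks in $\mathcal B_n$ miss $K_n$. In the limit we thus get a smooth submersion $g$ on all of $B$, and it maps every block of the construction into its range. An end of $B$ either belongs to one of the standard blocks, or else belongs to a block in $\mathcal B_n$ for every $n$. In both cases $g$ has a limit there. Finally, for each $n$ the set of these limits is covered by finitely many points and by intervals of total length less than $2^{-n}$. So it has measure zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-global}]
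Take disjoint neighborhoods $V_\pm$ of $e_\pm$ with connected boundary, so small that at least two ends lie in neither. The closure of their complement is a block with $R_\pm=\D V_\pm$ and $A=\emptyset$. We give it the range $[-\frac12,\frac12]$.

If $e_+$ is tame, we can assume that $V_+=\D V_+\times[\frac12,1)$, and we let $g$ be the second coordinate there. If $e_+$ is not isolated, choose a basis of neighborhoods $V_+=V^1\supset V^2\supset\dots$ with connected boundary, each in the interior of the previous one, such that every $V^k\setminus\inte V^{k+1}$ has at least two ends. We regard the latter as a block with range $[1-2^{-k},1-2^{-k-1}]$. Proceed symmetrically at $e_-$. Filling all these blocks by Lemma \ref{lem-fill}, with matching germs along their boundaries, we obtain a submersion on $U$ with a limit at every end. Its extension to $\hat U$ is as desired.
\end{proof}

\section{}
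We can now prove Theorem \ref{main} and Theorem \ref{proper}. We do both at the same time.
\medskip

\noindent{\bf Necessity.} Suppose that $X=\{df=0\}$ and let $U$ be a component of $\BR^3\setminus X$. Composing with $\arctan$ we can assume that $f$ is bounded. By Sard's theorem almost every $c$ is a regular value of $f$. For such $c$ the surface $L_c=f^{-1}(c)\cap U$ is closed as a subset of $\BR^3$, because the frontier of $U$ lies in $X$. Consider the following condition:
\begin{itemize}
\item[$(\dagger)$] For every regular value $c$, all components of $L_c$ are compact.
\end{itemize}
A non-compact component contains a ray which is properly embedded in $\BR^3$. So $(\dagger)$ holds if $U$ does not reach infinity. It also holds if the original function was proper.
\medskip

\noindent{\bf Claim 1.} {\em Let $e$ be an isolated end of $U$. If $e$ is bounded or if $(\dagger)$ holds, then $f$ has a limit at $e$.}
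\begin{proof}[Proof of Claim 1]
Otherwise take a regular value $c$ strictly between the lower and the upper limit of $f$ at $e$. Then $L_c$ meets every neighborhood of $e$. Let $V$ be such a neighborhood, with connected boundary. The set $L_c\cap V$ is closed in $\BR^3$ and not compact, which is impossible if $V$ is bounded. If $(\dagger)$ holds, then infinitely many components of $L_c$ lie in $\inte V$. Two of them cut $V$ into three pieces, and one of these is compact and misses $\D V$. On the boundary of that piece $f$ is constant, so $f$ has a critical point inside. This is absurd.
\end{proof}

By Lemma \ref{lem-local}, the ends covered by Claim 1 are semistable. This settles the case that $U$ reaches infinity in Theorem \ref{main}. From now on we assume $(\dagger)$ and prove that $U$ is admissible. We already have (a).
\medskip

\noindent{\bf Claim 2.} {\em At least two ends of $U$ are tame or non-isolated.}
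\begin{proof}[Proof of Claim 2]
Take a regular value $c\in f(U)$ and a component $F$ of $L_c$. This closed surface cuts $U$ into two pieces, and we show that each piece $V$ has an end of the required kind. If $V$ has infinitely many ends, one of them is not isolated. Otherwise, by Claim 1, $f$ extends continuously to the closure of $V$ in $\hat U$. The extension is not constant but is constant on $F$, so it attains its maximum or its minimum away from $F$. As there are no critical points, this happens at an end. By Lemma \ref{lem-local} that end is tame.
\end{proof}

\noindent{\bf Claim 3.} {\em If $U$ has at most three ends, then it is a sandwich whose outer ends are those where $f$ is extremal.}
\begin{proof}[Proof of Claim 3]
By Claim 1, $f$ extends continuously to $\hat U$. Its extrema are attained only at ends, and we normalize them to be $\pm1$. Over the complement of the values taken at the ends, $f\vert_U$ is a proper submersion. If no end has a value in $(-1,1)$, then $U=S\times(-1,1)$ with $S$ closed and connected. Otherwise we can assume that the three ends have the values $-1$, $0$ and $1$. As in the proof of Lemma \ref{lem-local}, the flow of $\DD f/\vert\DD f\vert^2$ identifies $U$ with $\{\vert t\vert<1\}\subset Z(S_-,\Sigma,S_+)$, where $S_\pm=U\cap f^{-1}(\pm\frac12)$ and $\Sigma=U\cap f^{-1}(0)$. The closed surfaces $S_\pm$ are connected, because just one end has each of the values $\pm1$.
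\end{proof}

So $U$ is admissible. If the original function was proper and $U$ is the unbounded component, then the maximum is attained at the end $\infty$, which in the situation of Claim 3 is therefore an outer end. The conditions in both theorems are thus necessary.
\medskip

\noindent{\bf Sufficiency.} Suppose that $X$ satisfies the condition in Theorem \ref{main}. We will find for each component $U$ of $\BR^3\setminus X$ a smooth function $f_U:\BR^3\to[0,1]$ with critical set $\BR^3\setminus U$. This suffices: there are only countably many components, and for small enough $\epsilon_U>0$ the function
\begin{equation}\label{eq-sum}
f=\sum_U\epsilon_Uf_U
\end{equation}
is smooth and bounded and has critical set $X$.

Suppose first that $U$ is admissible. If it has at least four ends, let $g:\hat U\to[-1,1]$ be given by Proposition \ref{prop-global}. Otherwise it is a sandwich and we take $g=t$. Since $t$ is proper over $(-1,0)$ and $(0,1)$, it extends continuously to $\hat U$ with values in $\{-1,0,1\}$ at the ends. In both cases $g(\hat U\setminus U)$ is compact and of measure zero, and hence nowhere dense. With $p$ as in \eqref{eq-collapse}, Lemma \ref{lem-smooth} applied to $g\circ p$ yields $f_U$.

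Suppose next that $U$ contains a properly embedded ray $r$ and that its bounded isolated ends are semistable. Let $Q\subset r$ be an infinite sequence going to infinity, and set $U'=U\setminus Q$. The ends of $U'$ are the ends of $U$ and the points of $Q$. The latter are tame and accumulate only at $p(\infty)$. Thus the isolated ends of $U'$ are the points of $Q$ and the bounded isolated ends of $U$, and so $U'$ is admissible. By the previous case there is a function $f_{U'}$ with critical set $(\BR^3\setminus U)\cup Q$. We get rid of $Q$ by the classical device of pushing it to infinity. Take a tubular neighborhood of $r$ which lies in $U$ and is closed in $\BR^3$. There is a diffeomorphism $\phi:\BR^3\to\BR^3\setminus r$ which is the identity outside of it, and $f_U=f_{U'}\circ\phi$ has critical set $\BR^3\setminus U$. This concludes the proof of Theorem \ref{main}.

Finally, let $X$ be compact and satisfy the condition in Theorem \ref{proper}, and let $U$ be the unbounded component of its complement. The end $\infty$ is tame. If $U$ has at least four ends, then by (b) we can apply Proposition \ref{prop-global} with $e_+=\infty$. Otherwise $\infty$ is an outer end of a sandwich. Either way, we can choose the function $g$ above so that $g^{-1}(1)=\{\infty\}$. Let $h:[-1,1)\to[0,\infty)$ be smooth, non-decreasing and unbounded, and let it vanish near the compact set $g(p(\BR^3\setminus U))$. Adding $h\circ g\circ p$ to \eqref{eq-sum} we get a proper smooth function $\BR^3\to[0,\infty)$. Since $\langle\DD f_U,\DD g\rangle>0$ on $U$, its critical set is still $X$. This concludes the proof of Theorem \ref{proper}.\qed
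\medskip

It remains to deduce the corollaries. We use that the ends of $U$ correspond via $p$ to the components of $\BS^3\setminus U$.

\begin{proof}[Proof of Corollary \ref{kor-continuum}]
A bounded component of $\BR^3\setminus X$ has connected complement in $\BS^3$. It thus has one end and is not admissible. If there is no such component, then $\BR^3\setminus X$ reaches infinity and has a single bounded end. So (1) and (2) are equivalent by Theorem \ref{main}, while (2) and (3) are equivalent by Proposition \ref{prop-standard}.

If (3) holds and $d$ is the total number of handles, then $H_1(\BR^3\setminus X;\BZ)$ is the direct sum of $H_1(\BR^3\setminus C_1;\BZ)$ and of $d$ copies of $\BZ$. By Alexander duality, $H_1(\BR^3\setminus C_1;\BZ)\simeq H^1(C_1;\BZ)$ is free of finite rank, and $H_1(\BR^3\setminus X;\BZ)\simeq\check H^1(X;\BZ)$. Hence $\check H^1(X;\BZ)$ is free. If its rank is finite, then $d<\infty$ and $\BR^3\setminus X$ is tame. Conversely, the ends of a tame manifold are semistable.
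\end{proof}

\begin{proof}[Proof of Corollary \ref{kor-flexible}]
In case (1) the complement of $X$ has infinitely many ends. The only isolated one is $\infty$, which is tame, and so Theorem \ref{proper} applies. In case (2) the set $X\cup\{\infty\}$ is connected. The complement therefore has a single end, this end is not bounded, and Theorem \ref{main} applies.
\end{proof}

\end{document}
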